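# Slow decorrelation in polynuclear growth from the branching rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Ferrari's slow decorrelation theorem for the polynuclear growth (PNG) droplet, including its power saving. Along a characteristic, the centred height changes by at most $10s^{1/3}$ in $L^1$ during any time interval of length $s$. The only results quoted in the proof are the Robinson–Schensted correspondence and the branching rule for Young tableaux. No limit theorem, determinantal formula, stationary model or geodesic estimate is used.

## 1. Introduction

### The model

Take a Poisson process of intensity 2 in the $(x,t)$-plane. Write $(x,t)\preceq(x',t')$ if $|x'-x|\le t'-t$. For $P\preceq Q$, let $L(P,Q)$ be the maximal size of a chain of Poisson points between $P$ and $Q$. For $P=(x,t)$ with $|x|\le t$, put $\|P\|=\sqrt{t^2-x^2}$. The height of the PNG droplet and the centred height are
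$$h(P)=L(0,P),\qquad H(P)=h(P)-2\|P\|.$$
This is the model and normalization of [7, 10].

Let $L_t$ be the length of the longest increasing subsequence of a uniform permutation whose size is Poisson with mean $t^2$. In the coordinates $(t+x,t-x)$, the Poisson process has intensity 1 and the region between $P$ and $Q$ is a rectangle of area $\|Q-P\|^2$. Also, chains can be concatenated. So for fixed $0\preceq P\preceq Q$,
$$L(P,Q)\overset{d}{=}L_{\|Q-P\|},\qquad h(Q)\ge h(P)+L(P,Q)\quad\text{a.s.}\tag{1}$$

### The result

Ferrari's theorem [7, Theorem 2] says that for every $\xi\in(-1,1)$ and $\tau<1$ there is a $\beta<1/3$ such that
$$\lim_{T\to\infty}\mathbb P\Big(\big|H(\xi(T+T^\tau),T+T^\tau)-H(\xi T,T)\big|\le T^\beta\Big)=1.\tag{2}$$
We prove the following stronger statement.

**Theorem 1.** *For all $\xi\in(-1,1)$, $T\ge0$ and $s>0$,*
$$\mathbb E\,\big|H(\xi(T+s),T+s)-H(\xi T,T)\big|\le 10\,(1-\xi^2)^{1/6}s^{1/3}.$$
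*In particular, (2) holds for every $\tau<1$ and every $\beta\in(\tau/3,1/3)$.*

### Previous proofs

Ferrari's proof uses the tail estimates of Baik, Deift and Johansson [1], localization of maximizing paths, and tightness of the height profile, which he derives from the extended Bessel kernel.

The simplest proof of slow decorrelation that I know is due to Corwin, Ferrari and Péché [6, Theorem 2.1]. They observe that the two sides of the inequality in (1) have the same limit law after rescaling, so their difference is negligible. This applies to many models. For the droplet, however, it needs the Tracy–Widom limit theorem [1]. It also gives only an error $o(T^{1/3})$ in probability, which is weaker than (2). A rate obtained by that route would need quantitative one-point asymptotics, such as those studied in [2].

For exponential last passage percolation, increments of order $s^{1/3}$ were obtained in variance form by Basu and Ganguly [3] and, in the scaling limit, by Ferrari and Occelli [8]. These proofs use tail estimates and control of geodesics or exit points. Cator and Groeneboom [5] proved one-point cube-root bounds for the Poisson model without determinants, using stationary processes and second class particles.

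### What is new

As in [6], we start from (1). There are two further steps.

1. We replace the comparison of limit laws by an exact inequality: the mean height grows at speed at most 2. This is a Poissonized form of the Cauchy–Schwarz argument of Vershik and Kerov [13]; see also [9] and [11, §1.19]. The new point is that it reduces (2), with its power saving, to a one-point lower tail bound.

2. That lower tail bound is known up to the constant [1]. We prove it directly, by inserting one test function into a sum of squares. To my knowledge this proof is new.

Thus the argument reaches a stronger conclusion for the droplet than [6] or [7], and it removes the asymptotic analysis on which both depend. Unlike [6], it is specific to PNG.

Section 2 is the whole proof of Theorem 1. The later sections are applications. Section 3 recovers the Airy$_2$ limit along arbitrary paths [7, Theorem 1]. Section 4 proves the flat analogue of (2), which is only sketched in [7, Claim 7].

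## 2. Proof of Theorem 1

Write $m(t)=\mathbb EL_t$ and $a_+=\max(a,0)$.

**Lemma 2.** *For all $t>0$:* (a) $m'(t)\le2$; (b) $\mathbb E(2t-L_t)_+\le5t^{1/3}$.

**Proof of Theorem 1.** Let $A=(\xi T,T)$, $B=(\xi(T+s),T+s)$ and $r=s\sqrt{1-\xi^2}$. Then $\|B-A\|=r=\|B\|-\|A\|$. Put
$$Z=H(B)-H(A)=h(B)-h(A)-2r.$$
By (a), $\mathbb EZ=m(\|A\|+r)-m(\|A\|)-2r\le0$. By (1), $-Z\le 2r-L(A,B)$. So (b) gives
$$\mathbb E|Z|=\mathbb EZ+2\,\mathbb E(-Z)_+\le2\,\mathbb E(2r-L_r)_+\le10r^{1/3}.\tag{3}$$
For $s=T^\tau$, Markov's inequality yields $\mathbb P(|Z|>T^\beta)\le10T^{\tau/3-\beta}$. ∎

### The two classical facts

For a partition $\lambda$, let $|\lambda|$ be its size, $\lambda_1$ the length of its first row, and $f^\lambda$ the number of standard Young tableaux of shape $\lambda$. The empty partition is included, with $f^\varnothing=1$. Write $\lambda\nearrow\mu$ if $\mu$ is obtained by adding one box to $\lambda$. Let $\lambda^+$ be $\lambda$ with a box added to its first row. Set
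$$\psi(\lambda)=\psi_t(\lambda)=e^{-t^2/2}\,\frac{t^{|\lambda|}f^\lambda}{|\lambda|!}>0.$$
We use two textbook facts [11, Chapter 1], [12, Chapter 7].

*Robinson–Schensted.* The length of the longest increasing subsequence of a uniform permutation of size $n$ has the law of $\lambda_1$ under the probability $(f^\lambda)^2/n!$ on partitions of $n$. Hence $\psi^2$ is a probability on all partitions, and under it $\lambda_1$ has the law of $L_t$.

*Branching rule.* We have $\sum_{\mu:\lambda\nearrow\mu}f^\mu=(|\lambda|+1)f^\lambda$ and, for $\lambda\ne\varnothing$, $\sum_{\nu:\nu\nearrow\lambda}f^\nu=f^\lambda$. Equivalently, for every $\lambda$,
$$\sum_{\mu:\lambda\nearrow\mu}\psi(\mu)=t\,\psi(\lambda),\qquad\sum_{\nu:\nu\nearrow\lambda}\psi(\nu)=\frac{|\lambda|}{t}\,\psi(\lambda).\tag{4}$$

In the rest of this section, $\mathbb E$ is expectation under $\psi^2$. Under this law $|\lambda|$ is Poisson, and $\lambda_1\le|\lambda|$. This justifies the termwise differentiation and rearrangement in the next proof.

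### Proof of Lemma 2(a)

Since $\partial_t\psi(\lambda)=(|\lambda|/t-t)\psi(\lambda)$, (4) gives
$$\partial_t\psi(\lambda)=\sum_{\nu:\nu\nearrow\lambda}\psi(\nu)-\sum_{\mu:\lambda\nearrow\mu}\psi(\mu).\tag{5}$$
Differentiate $m(t)=\sum_\lambda\lambda_1\psi(\lambda)^2$ and collect the terms belonging to each pair $\lambda\nearrow\mu$:
$$m'(t)=2\sum_{\lambda\nearrow\mu}(\mu_1-\lambda_1)\psi(\lambda)\psi(\mu)=2\sum_\lambda\psi(\lambda)\psi(\lambda^+)\le\sum_\lambda\big(\psi(\lambda)^2+\psi(\lambda^+)^2\big)\le2.\qquad∎$$

### Proof of Lemma 2(b)

The idea is to put a new first row on top of $\lambda$, in the gap between $\lambda_1$ and $2t$. If this gap were typically large, a sum of squares would become negative.

**The sum of squares.** For a real function $\phi$ on partitions with $\sum_\lambda(1+|\lambda|)\phi(\lambda)^2<\infty$, define
$$\mathcal E(\phi)=t\sum_{\lambda\nearrow\mu}\psi(\lambda)\psi(\mu)\left(\frac{\phi(\mu)}{\psi(\mu)}-\frac{\phi(\lambda)}{\psi(\lambda)}\right)^2\ge0.\tag{6}$$
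Expanding the square and using (4),
$$\mathcal E(\phi)=\sum_\lambda(|\lambda|+t^2)\phi(\lambda)^2-2t\sum_{\lambda\nearrow\mu}\phi(\lambda)\phi(\mu).\tag{7}$$
The cross terms are dominated by the square terms, so both series converge absolutely.

**The test function.** Let $K=\lfloor2t\rfloor$, and define
$$X(\lambda)=(K-\lambda_1)_+,\qquad g_k(\lambda)=\big(\min(k-\lambda_1,\,K-k)\big)_+\quad(k\in\mathbb Z).$$
As a function of $k$, $g_k(\lambda)$ is a tent with a base of length $X(\lambda)$. It vanishes unless $\lambda_1<k<K$.

Every partition can be written uniquely as $(k,\lambda)$, where $k$ is the length of its first row, $\lambda$ consists of the remaining rows, and $k\ge\lambda_1$. Take
$$\phi(k,\lambda)=g_k(\lambda)\psi(\lambda).$$
The size of $(k,\lambda)$ is $k+|\lambda|$. Adding a box either increases $k$ or adds a box to $\lambda$. Pairs with $k<\lambda_1$ may be included in the sums, because $g_k(\lambda)=0$ for them. So (7) gives
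$$0\le\mathcal E(\phi)=\sum_k\Big(\mathcal E(g_k\psi)+k\,\mathbb E[g_k^2]-2t\,\mathbb E[g_kg_{k+1}]\Big),$$
where only finitely many $k$ contribute. Rearranging,
$$\mathbb E\sum_k(2t-k)g_k^2\;\le\;t\,\mathbb E\sum_k(g_{k+1}-g_k)^2+\sum_k\mathcal E(g_k\psi).\tag{8}$$

**The right side of (8) is at most $2t\,\mathbb EX$.** First, $\sum_k(g_{k+1}-g_k)^2\le X$. Next, $g_k$ depends only on $\lambda_1$, so only the pairs $\lambda\nearrow\lambda^+$ contribute to $\mathcal E(g_k\psi)$ in (6). The difference $|g_k(\lambda^+)-g_k(\lambda)|$ is at most 1, and it vanishes unless $\lambda_1<k<K$. The number of such $k$ is $X(\lambda^+)\le X(\lambda)$. Therefore
$$\sum_k\mathcal E(g_k\psi)\le t\sum_\lambda X(\lambda^+)\psi(\lambda)\psi(\lambda^+)\le\frac t2\sum_\lambda\Big(X(\lambda)\psi(\lambda)^2+X(\lambda^+)\psi(\lambda^+)^2\Big)\le t\,\mathbb EX.$$

**The left side of (8) is at least $\mathbb E(X^4-X^2)/24$.** Put $j=K-k$ and use the symmetry $j\leftrightarrow X-j$:
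$$\sum_k(2t-k)g_k^2\ge\sum_{j=0}^Xj\min(j,X-j)^2=\frac X2\sum_{j=0}^X\min(j,X-j)^2\ge\frac{X^4-X^2}{24}.$$
Indeed, the last sum equals $(X^3-X)/12$ for odd $X$ and $(X^3+2X)/12$ for even $X$.

**Conclusion.** By Jensen's inequality, these two bounds, and $X\le2t$,
$$(\mathbb EX)^4\le\mathbb E[X^4]\le48t\,\mathbb EX+\mathbb E[X^2]\le50t\,\mathbb EX.$$
Thus $\mathbb EX\le(50t)^{1/3}$. Finally, $2t-K\le\min(1,2t)\le(2t)^{1/3}$, so
$$\mathbb E(2t-\lambda_1)_+\le(50^{1/3}+2^{1/3})\,t^{1/3}<5t^{1/3}.\qquad∎$$

This completes the proof of Theorem 1, and hence of (2).

**Remark (origin of the form).** The equality of (6) and (7) is the classical ground state substitution. Up to normalization, $\mathcal E$ is the energy of the lattice fermions in a linear potential used in [10]. In the variable $\phi/\psi$, it is the Dirichlet form of the reversible dynamics in [4]. No result of those papers was used above.

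**Remark (sharpness).** For $0<\tau\le1$, (2) fails when $\beta\le\tau/3$. Indeed, $Z\ge L(A,B)-2r$, and by [1] the variable $(L_r-2r)/r^{1/3}$ converges in law to a distribution whose support is unbounded above. Hence $\liminf_{T\to\infty}\mathbb P(Z>T^{\tau/3})>0$. So the threshold $\tau/3$ in Theorem 1 is optimal, and at $\tau=1$ no $\beta<1/3$ works.

## 3. The Airy process along arbitrary paths

Ferrari uses slow decorrelation to extend the fixed-time Airy$_2$ limit to space-time paths. As in [7], this application takes as input the fixed-time theorem of Prähofer and Spohn [10, Theorem 1.1]. In our notation it says that, as $R\to\infty$,
$$R^{-1/3}H(yR^{2/3},R)\longrightarrow\mathcal A_2(y)\tag{9}$$
in the sense of finite-dimensional distributions, where $\mathcal A_2$ is the Airy$_2$ process.

**Corollary 3** ([7, Theorem 1]). *Let $\xi\in(-1,1)$, and let $\pi$ be differentiable at $\xi$ with $\pi(\xi)=1$. Put $x(u)=\xi T+uT^{2/3}$ and $t(u)=T\pi(x(u)/T)$. Then, in the sense of finite-dimensional distributions as $T\to\infty$,*
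$$\frac{H(x(u),t(u))}{t(u)^{1/3}}\longrightarrow(1-\xi^2)^{1/6}\,\mathcal A_2\!\left(\frac{u(1-\xi\pi'(\xi))}{(1-\xi^2)^{5/6}}\right).$$

**Proof.** Fix $y\in\mathbb R$. For $a>0$, say that a deterministic point $W=(x_W,t_W)$, depending on $R$, has *type $a$* if
$$x_W=ayR^{2/3}+o(R^{2/3}),\qquad t_W=aR+o(R).$$
For large $R$ such a point satisfies $0\preceq W$, and
$$\|W\|=t_W-\frac{x_W^2}{t_W+\|W\|}=t_W-\tfrac12ay^2R^{1/3}+o(R^{1/3}).\tag{10}$$
We claim that any two points $P,Q$ of type 1 satisfy
$$\mathbb E|H(P)-H(Q)|=o(R^{1/3}).\tag{11}$$

Fix $\varepsilon>0$. The points $Q'=(1+\varepsilon)Q$ and $V=Q'-P$ have types $1+\varepsilon$ and $\varepsilon$. Hence $P\preceq Q'$ for large $R$, and (10) gives $\|Q'\|-\|P\|=\|V\|+o(R^{1/3})$. By (1),
$$H(P)-H(Q')\le2\|V\|-L(P,Q')+o(R^{1/3}),$$
with a deterministic error term. Apply Lemma 2(b) to this bound, and Theorem 1 to $H(Q')-H(Q)$:
$$\mathbb E\big(H(P)-H(Q)\big)_+\le5\|V\|^{1/3}+10(\varepsilon\|Q\|)^{1/3}+o(R^{1/3})=\big(15\varepsilon^{1/3}+o(1)\big)R^{1/3}.$$
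Since $\varepsilon$ is arbitrary and $P,Q$ can be exchanged, (11) follows.

Now let $c=\sqrt{1-\xi^2}$. The linear map $\Phi(x,t)=c^{-1}(x-\xi t,\,t-\xi x)$ preserves area, the order $\preceq$ and $\|\cdot\|$. So the fields $H\circ\Phi$ and $H$ have the same law. Put $R=cT$. Since $t(u)=T+\pi'(\xi)uT^{2/3}+o(T^{2/3})$,
$$\Phi(x(u),t(u))=\big(y_uR^{2/3}+o(R^{2/3}),\,R+o(R)\big),\qquad y_u=c^{-5/3}u(1-\xi\pi'(\xi)).$$
By (11), for any finite set of values of $u$ we may replace these points by $(y_uR^{2/3},R)$. The result follows from (9) and $R/t(u)\to c$. ∎

## 4. Flat PNG

The flat height $h^{\rm fl}(P)$ is the maximal size of a chain of Poisson points that precede $P$ and have positive time coordinate.

**Theorem 4.** *For all $T\ge0$ and $s>0$,*
$$\mathbb E\,\big|h^{\rm fl}(0,T+s)-h^{\rm fl}(0,T)-2s\big|\le10s^{1/3}.$$

By Markov's inequality, this proves [7, Claim 7] for every $\beta\in(\tau/3,1/3)$.

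Let $\mathcal Y$ be the set of partitions all of whose rows are even. We use two more classical facts [12, Chapter 7].

- Robinson–Schensted, followed by transposition, maps the fixed-point-free involutions of size $2n$ bijectively to the standard tableaux of size $2n$ with shape in $\mathcal Y$. The length of the longest decreasing subsequence becomes the length of the first row.
- The hook formula: $|\lambda|!/f^\lambda$ is the product of the hook lengths of $\lambda$.

**Proof.** The inequality in (1) also holds for $h^{\rm fl}$. By the argument in (3), it suffices to show that $m_{\rm fl}(t)=\mathbb Eh^{\rm fl}(0,t)$ satisfies $m_{\rm fl}'\le2$.

*The law of the height.* Associate to a Poisson point $(x,v)\preceq(0,t)$ with $v>0$ the interval $[x-v,x+v]\subset[-t,t]$. The order $\preceq$ becomes inclusion. The number of intervals is Poisson with mean $2t^2$. Given that it equals $n$, the endpoints define a uniform fixed-point-free involution $\sigma$ of size $2n$.

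A family of $k$ nested intervals gives a decreasing subsequence of $\sigma$ of length $2k$. Conversely, a decreasing subsequence splits into two nested families, according to the sign of $\sigma(i)-i$. So the longest decreasing subsequence has length $2h^{\rm fl}(0,t)$.

Thus $h^{\rm fl}(0,t)$ has the law of $\mu_1/2$, where a partition $\mu\in\mathcal Y$ of size $2n$ has probability
$$e^{-2t^2}\frac{(2t^2)^n}{n!}\cdot\frac{f^\mu}{(2n-1)!!}=\psi_{2t}(\mu).$$
Write $\psi=\psi_{2t}$ from now on. The series below converge absolutely and locally uniformly in $t$, since $\sum_{|\lambda|=n}f^\lambda\le\sqrt{2^nn!}$ by Cauchy–Schwarz.

*The derivative.* Differentiate $m_{\rm fl}(t)=\frac12\sum_{\mu\in\mathcal Y}\mu_1\psi_{2t}(\mu)$ using (5). A partition that differs by one box from an element of $\mathcal Y$ has exactly one odd row. It has exactly two neighbours in $\mathcal Y$, obtained by lengthening or shortening that row. Their contributions cancel unless the odd row is the first. Hence
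$$m_{\rm fl}'(t)=2\sum_{\mu\in\mathcal Y}\psi(\mu^+).\tag{12}$$

*An alternating sum.* Fix $\lambda\in\mathcal Y$ and put $\ell=\lambda_1$. Let $a_1,\dots,a_\ell$ be the hook lengths in the first row of $(\ell,\lambda)$. Those in the first row of $(\ell+i,\lambda)$ are $a_1+i,\dots,a_\ell+i$ and $i,\dots,1$. By the hook formula,
$$\begin{aligned}
\sum_{i\ge0}(-1)^i\psi(\ell+i,\lambda)&=\psi(\lambda)(2t)^\ell\sum_{i\ge0}\frac{(-2t)^i}{i!}\prod_{j=1}^\ell\frac1{a_j+i}\\
&=\psi(\lambda)(2t)^\ell\int_{[0,1]^\ell}e^{-2tz_1\cdots z_\ell}\prod_{j=1}^\ell z_j^{a_j-1}\,dz\;\ge\;0.
\end{aligned}$$
For $\ell=0$, the integral means $e^{-2t}$. Now sum over $\lambda\in\mathcal Y$. The terms with even $i$ add up to $\sum_{\mu\in\mathcal Y}\psi(\mu)=1$, and those with odd $i$ add up to $-\sum_{\mu\in\mathcal Y}\psi(\mu^+)$. By (12), $m_{\rm fl}'(t)\le2$. ∎
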